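# Sharp far-field asymptotics for steady Navier–Stokes flows in exterior hyperbolic domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chen and Czubak proved that a steady Navier–Stokes flow with finite Dirichlet integral in an exterior domain of the hyperbolic plane tends to zero at infinity. We replace this by an asymptotic expansion of the velocity, pressure and vorticity, with no smallness or symmetry assumption. We show that the remainder is optimal and that every admissible leading term occurs for a no-slip flow past any smooth obstacle. We also obtain the sharp decay rate in dimension three.

## 1. Introduction

Let $\mathbb H^n$ have curvature $-1$; curvature $-a^2$ follows by scaling. Let $\rho$ be the distance from a fixed origin. On $\Omega=\{\rho>R_0\}$ we study smooth solutions of
$$2\operatorname{Def}^*\operatorname{Def}v+\nabla_vv+dP=0,\qquad d^*v=0. \tag{1}$$
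We identify vector fields with 1-forms. On divergence-free forms,
$$2\operatorname{Def}^*\operatorname{Def}=\nabla^*\nabla+(n-1)=d^*d+2(n-1).$$
A *D-solution* is a solution with $\nabla v\in L^2$.

For $n=2$ we use the Poincaré disc $\mathbb D$, with $z=re^{i\theta}$ and $r=\tanh(\rho/2)$. The vorticity is $\omega=*dv$. A *sector* is a set $\{\theta\in I\}$, where $I$ is a nonempty open arc. Norms are hyperbolic unless stated otherwise. Asymptotic estimates concern large $\rho$ and are uniform in $\theta$.

### Previous results

To my knowledge, the best results on the far field are those of Chan, Chen and Czubak [1]. For D-solutions on $\Omega\subset\mathbb H^2$ they proved the following.

* $|v|\to0$, with no rate. This is their main theorem.
* $|\omega|\le Ce^{-\delta\rho}$, where $\delta=\frac14\big(\sqrt{(M-1)^2+8}-(M-1)\big)\le1$ and $M$ is the supremum of $|v|$ outside a ball.
* There are potential flows whose pressure has no limit.

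They left the three-dimensional exterior problem for future work. Chan and Czubak proved Liouville theorems on the whole space [2]. In [3] they constructed a nontrivial, non-potential, no-slip D-solution outside a disc, starting from an $L^2$ harmonic form.

### New results

Let $\mathcal D$ be the Hilbert space of harmonic functions $F$ on $\mathbb H^2$ with $F(0)=0$ and norm $\|dF\|_2<\infty$.

**Theorem 1 (expansion).** Let $(v,P)$ solve (1) on $\Omega\subset\mathbb H^2$.

**(a)** If $\nabla v\in L^q$ for some $1<q<\infty$, then $|v|\to0$.

**(b)** Suppose $|v|\to0$. There is a unique triple consisting of a harmonic function $F$ on $\mathbb H^2$ with $F(0)=0$, a number $\Phi$, and $b\in C^1(S^1)$, such that
$$\phi=F+\frac{\Phi}{2\pi}\log r+b(\theta)$$
satisfies, for every $\varepsilon>0$,
$$|v-d\phi|+\big|P+2\phi+\tfrac12|d\phi|^2\big|\le C_\varepsilon e^{-(2-\varepsilon)\rho}. \tag{2}$$
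In particular $|v-dF|\le Ce^{-\rho}$ and $F=o(\rho)$. Moreover,
$$|\omega|+|\nabla\omega|\le Ce^{-2\rho+F/2}.$$

**(c)** For a D-solution, $F\in\mathcal D$ and $F=o(\sqrt\rho)$. The right side of (2) improves to $C_\varepsilon e^{-2\rho+\varepsilon\sqrt\rho}$, and there is $\alpha\in C(S^1)$ with
$$\omega=e^{-2\rho+F/2}\big(\alpha(\theta)+o(1)\big). \tag{3}$$

**(d)** For a D-solution, if $\alpha$ vanishes on an open arc, then $\omega\equiv0$. If $|v|=o(e^{-2\rho})$ in some sector, then $v\equiv0$.

Now let $K$ be the closure of a nonempty bounded smooth open subset of $\mathbb H^2$, with connected complement. A *no-slip flow* is a D-solution outside $K$ that is smooth up to $\partial K$ and vanishes there. Theorem 1 applies to it near infinity.

**Theorem 2 (realization and sharpness).**

**(a)** Every $F\in\mathcal D$, of any size, is the function $F$ of some no-slip flow.

**(b)** For every nonzero no-slip flow, $b$ is nonconstant, $\alpha\neq0$ on a dense open set, and $P$ has no limit at infinity.

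**(c)** Let $\kappa(\rho)>0$ tend to $0$, however slowly. There is a no-slip flow for which each of
$$\frac{|v|}{\kappa(\rho)},\qquad e^{2\rho-\kappa(\rho)\sqrt\rho}\,|\omega|,\qquad e^{2\rho-\kappa(\rho)\sqrt\rho}\,|v-d\phi|$$
has upper limit $+\infty$ at infinity in every sector.

Thus $v$ has no general decay rate until $dF$ is subtracted. The bound $e^{-2\rho+o(\sqrt\rho)}$ for the vorticity and the velocity remainder is optimal. Dimension three behaves differently.

**Theorem 3.** Every D-solution on $\Omega\subset\mathbb H^3$ satisfies
$$|v|+|\nabla v|+|P-c|\le Ce^{-2\rho}$$
for some constant $c$. This rate is attained.

The main device is the substitution $u=e^{H/4}\omega$, where $H=P+\frac12|v|^2$. It removes the slowly decaying drift from the vorticity equation and is a nonlinear analogue of the classical substitution for the Oseen equation. Exponential barriers were used in [1], following Anderson and Schoen. The Euclidean equation for $H$ is central in Gilbarg–Weinberger [4]. Section 6 follows the strategy of Mazzeo's unique continuation at infinity [5]; we prove what we need, since our coefficients are not smooth up to the ideal boundary. The existence proof is a Leray–Hopf argument with a harmonic background, as in [3], but with the cutoff placed far from the obstacle.

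## 2. Local estimates

Write $B_x$ for the unit ball about $x$. Throughout, $\chi$ is a smooth radial cutoff that vanishes near $\{\rho\le R_0\}$ and equals $1$ near infinity.

**Lemma 4.** Let $v$ solve (1). Suppose $\nabla v\in L^q$, where either $n=2$ and $1<q<\infty$, or $n=3$ and $q=2$. Then $v\in L^q$ near infinity and $|v|\to0$.

For any solution with $|v|\to0$ and for large $\rho(x)$,
$$|\nabla^jv(x)|\le C_{j,p}\|v\|_{L^p(B_x)}\qquad(j\ge0,\ 1<p\le\infty). \tag{4}$$

*Proof.* A parallel 1-form on a ball vanishes, because the curvature is $-1$. Rellich's theorem and the usual contradiction argument therefore give
$$\|v\|_{L^q(B_x)}\le C\|\nabla v\|_{L^q(B_x)}.$$
By homogeneity $C$ is independent of $x$. Integrating in $x$ gives $v\in L^q$ near infinity. Sobolev embedding gives $\|v\|_{L^s(B_x)}\to0$ for some $s>n$.

Let $\Box=dd^*+d^*d$. Applying $d^*d$ to (1) gives the elliptic system
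$$\Box(\Box+2n-2)v=-d^*d\operatorname{div}(v\otimes v).$$
For concentric balls $B'\Subset B$ and $1<p<\infty$, interior elliptic estimates yield
$$\|v\|_{W^{j+1,p}(B')}\le C\big(\|v\otimes v\|_{W^{j,p}(B)}+\|v\|_{L^p(B)}\big). \tag{5}$$

Take $j=0$ and $p=s/2$. If $s<2n$, we gain an $L^{s'}$ bound, where $\frac1n-\frac1{s'}=2(\frac1n-\frac1s)$. If $s=2n$ we gain every finite exponent, and if $s>2n$ we gain $L^\infty$. After finitely many steps, $|v(x)|\le C\|v\|_{L^s(B_x)}$ whenever this norm is at most $1$. Hence $|v|\to0$.

When $|v|\le1$, the standard product inequality gives $\|v\otimes v\|_{W^{j,p}}\le C\|v\|_{W^{j,p}}$. Iterating (5) proves (4). ∎

This proves Theorem 1(a).

We also need two facts about $\mathcal D$. By isometry invariance, the functional $F\mapsto\partial_\rho F(x)$ has a positive norm independent of $x$. By Fourier series, $F\mapsto F(x)$ has squared norm
$$\frac1\pi\sum_{j\ge1}\frac{r^{2j}}j\sim\frac\rho\pi .$$
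The first bound holds for every unit direction, and harmonic polynomials are dense in $\mathcal D$. Hence
$$|dF|\to0,\qquad F=o(\sqrt\rho)\qquad(F\in\mathcal D). \tag{6}$$

## 3. Removing the drift

In Sections 3–7, $n=2$. Assume $|v|\to0$. We have $d^*dv=-{*d\omega}$ and $\nabla_vv=\frac12d|v|^2+\omega\,{*v}$. Thus (1) becomes
$$dH=2(w-v),\qquad w:=\tfrac12*(d\omega-\omega v). \tag{7}$$
Taking the curl and the divergence gives
$$\Delta\omega-\langle v,d\omega\rangle-2\omega=0,\qquad \Delta H-\langle v,dH\rangle=\omega^2+2|v|^2. \tag{8}$$
For the second identity, note that $\Delta H=\omega^2-\langle d\omega,*v\rangle$ and $\langle v,dH\rangle=-\langle d\omega,*v\rangle-2|v|^2$.

By (4), $\omega\to0$. Since $\Delta e^{-s\rho}=(s^2-s\coth\rho)e^{-s\rho}$, for large $\rho$ we have
$$(\Delta-v\cdot\nabla-2)e^{-3\rho/2}\le\big(-\tfrac54+\tfrac32|v|\big)e^{-3\rho/2}<0.$$
The maximum principle and interior gradient estimates give
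$$|\omega|+|\nabla\omega|+|w|\le Ce^{-3\rho/2}.$$
By (7), $|dH|\to0$. Hence $H=o(\rho)$, and $u:=e^{H/4}\omega$ tends to $0$.

Substituting $\omega=e^{-H/4}u$ in (8) gives
$$\Delta u-\langle v+\tfrac12dH,du\rangle=\Big(2+\tfrac14\big(\Delta H-\langle v,dH\rangle\big)-\tfrac1{16}|dH|^2\Big)u.$$
By (7) and (8), this is
$$(\Delta-2)u=\langle w,du\rangle+Vu, \tag{9}$$
where
$$V=\tfrac14\big(|v|^2+\omega^2+2\langle v,w\rangle-|w|^2\big)=\tfrac14|v|^2+O(e^{-3\rho/2}).$$

The slowly decaying part of $V$ is nonnegative. So, for large $\rho$, we have $2+V>0$ and
$$(\Delta-w\cdot\nabla-2-V)(e^{-2\rho}-e^{-3\rho})\le-3e^{-3\rho}+Ce^{-7\rho/2}<0.$$
The maximum principle and gradient estimates now give
$$|u|+|\nabla u|\le Ce^{-2\rho},\qquad |\omega|+|\nabla\omega|+|w|\le Ce^{-2\rho-H/4}. \tag{10}$$

## 4. Velocity and pressure

Recall that $*d\log r=d\theta$ and $|d\log r|=|d\theta|=1/\sinh\rho$. Let $\Phi=\oint_{\rho=R}*v$ be the flux. The closed form $*v-\frac\Phi{2\pi}d\theta$ has zero period. Hence there is a function $\psi$ on $\Omega$ with
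$$v=\frac\Phi{2\pi}d\log r+*d\psi,\qquad\Delta\psi=\omega.$$

Let $f$ be the Euclidean Laplacian of $\chi\psi$ on $\mathbb D$. Near $\partial\mathbb D$, (10) gives
$$|f|=(1+\cosh\rho)^2|\omega|\le Ce^{-H/4}=e^{o(\rho)}.$$
Euclidean area satisfies $dA\le Ce^{-\rho}d\rho\,d\theta$. So $\|f\|_p:=\|f\|_{L^p(dA)}$ is finite for all $p<\infty$.

Let $\psi_1$ solve the Euclidean Poisson equation with source $f$ and zero boundary values. Green's formula gives
$$\partial_z\psi_1(z)=\frac1{4\pi}\int_{\mathbb D}\Big(\frac1{z-\zeta}+\frac{\bar\zeta}{1-\bar\zeta z}\Big)f(\zeta)\,dA(\zeta).$$
Since $|1-\bar\zeta z|\ge|z-\zeta|$, for $p\ge4$ we have $|\partial_z\psi_1|\le C\|f\|_p$ and
$$|\partial_z\psi_1(z)-\partial_z\psi_1(z')|\le C\int\frac{|z-z'|\,|f|\,dA}{|z-\zeta||z'-\zeta|}\le Cp\|f\|_p|z-z'|^{1-2/p}. \tag{11}$$
The last step uses Hölder's inequality, scaling, and $\int_{\mathbb C}|\zeta(\zeta-1)|^{-p'}dA\le Cp$. The constants are independent of $p$.

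The function $\chi\psi-\psi_1$ is harmonic on $\mathbb D$. Thus $*d(\chi\psi-\psi_1)=dF$, with $F$ harmonic and $F(0)=0$. Put $\beta(\theta)=\partial_r\psi_1(e^{i\theta})$. Near infinity,
$$E:=v-dF-\frac\Phi{2\pi}d\log r-\beta\,d\theta=(r\partial_r\psi_1-\beta)\,d\theta-\partial_\theta\psi_1\,d\log r .$$
Both coefficients vanish at $r=1$, so (11) gives
$$|E|\le Cp\|f\|_p\,e^{-(2-2/p)\rho}\qquad(p\ge4). \tag{12}$$

By (7), $\oint_{\rho=R}v=\oint_{\rho=R}w\to0$. Together with (12), this gives $\int\beta\,d\theta=0$. Thus $\beta=b'$ for some $b\in C^1(S^1)$, and
$$v=d\phi+E,\qquad d(H+2\phi)=2(w-E)=O(e^{-(2-\varepsilon)\rho}). \tag{13}$$
So $H+2\phi$ has radial limits, and its oscillation on $\{\rho=R\}$ tends to $0$. All the radial limits therefore agree. Choose the additive constant in $b$ to make them zero.

Radial integration of (13), with $|v|^2-|d\phi|^2=O(|E|)$, proves (2). It also gives
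$$-H/4=F/2+b(\theta)/2+o(1). \tag{14}$$
With (10), this proves the vorticity bound in (b).

For uniqueness, take the difference $(F,\Phi,b)$ of two triples. The radial component of (2) shows that the harmonic function $r\partial_rF+\Phi/2\pi$ tends to $0$ at $\partial\mathbb D$. It therefore vanishes, so $\Phi=0$ and $F=0$. The pressure estimate then gives $b=0$. This proves Theorem 1(b).

Now let $v$ be a D-solution. Both $v$ and $e^{-\rho}$ are in $L^2$ near infinity, so $F\in\mathcal D$. By (6) and (14), $H=o(\sqrt\rho)$. Hence $|f|\le C_\varepsilon e^{\varepsilon\sqrt\rho}$. The inequality $p\varepsilon\sqrt\rho\le\frac12p^2\varepsilon^2+\frac12\rho$ then gives
$$\|f\|_p\le C_\varepsilon e^{p\varepsilon^2/2}.$$
Taking $p=2\sqrt\rho/\varepsilon$ in (12) yields $|E|\le C_\varepsilon e^{-2\rho+3\varepsilon\sqrt\rho}$. By (10), $w$ obeys the same bound. Integrating (13) again proves the improved remainder in (c).

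## 5. The vorticity profile

Let $v$ be a D-solution and put $h=(2-\Delta)(\chi u)$. By (9) and the gradient estimate, near infinity
$$|h(y)|\le k(y)\sup_{B_y}|u|,\qquad k=C\big(|v|^2+e^{-3\rho/2}\big). \tag{15}$$
The function $k$ is integrable near infinity and tends to $0$. By (10), the same holds for $e^{2\rho}|h|$.

The Green function of $2-\Delta$ at distance $\ell$ is $G(\ell)=\frac1{2\pi}Q_1(\cosh\ell)$, where
$$Q_1(t)=\frac t2\log\frac{t+1}{t-1}-1=\frac1{3t^2}+O(t^{-4})\qquad(t\to\infty).$$
Both $\chi u$ and $G*h$ tend to $0$, so they are equal by the maximum principle.

Let $x=(\rho,\theta)$ and $y=(s,\vartheta)$ be at distance $\ell$. Put
$$y'=(s,\theta),\qquad a_\pm=\cosh s\pm\sinh s\cos(\theta-\vartheta)\in[e^{-s},e^s].$$
The hyperbolic law of cosines gives $2\cosh\ell=e^\rho a_-+e^{-\rho}a_+$ and
$$J:=e^sa_-=1+e^s\sinh s\,\big(1-\cos(\theta-\vartheta)\big)\ge\cosh\operatorname{dist}(y,y'). \tag{16}$$
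Define $N(\theta,y)=\frac2{3\pi}a_-^{-2}=\frac2{3\pi}e^{2s}J^{-2}$. We claim that
$$e^{-2s}\big|e^{2\rho}G(\ell)-N(\theta,y)\big|\le CJ^{-2}e^{-2(\rho-s)_+}+C\,\mathbf 1_{\ell<1}(1+|\log\ell|). \tag{17}$$
There are three cases.

* If $s\le\rho-1$, then $\ell\ge\rho-s\ge1$ and $0\le e^{-2\rho}a_+/a_-\le e^{-2(\rho-s)}$. The expansion of $Q_1$ gives (17).
* If $s>\rho-1$ and $\ell\ge1$, both $e^{2\rho}G$ and $N$ are at most $Ca_-^{-2}$.
* If $\ell<1$, then $|\rho-s|<1$ and $G\le C(1+|\log\ell|)$.

Set $\alpha_0(\theta)=\int N(\theta,y)h(y)\,dy$. Since $N\le Ce^{2s}$, dominated convergence shows that $\alpha_0$ is continuous. By (17),
$$|e^{2\rho}u(x)-\alpha_0(\theta)|\le C\int e^{-2(\rho-s)_+}e^{2s}|h|\,dy+C\sup_{B_x}e^{2s}|h|\longrightarrow0$$
uniformly in $\theta$. By (14), formula (3) holds with $\alpha=e^{b/2}\alpha_0$. This completes Theorem 1(c).

## 6. Rigidity

Suppose $\alpha_0=0$ on a proper open arc $I$.

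**Step 1: faster decay in a smaller sector.** Let $\Sigma$ be the union of the closed rays from the origin with $\theta\notin I$. Put
$$W_T=\exp\min\{T,\operatorname{dist}(\cdot,\Sigma)\}\le e^\rho .$$
The distance from a point to a ray at angle $\gamma$ from it is $\operatorname{arsinh}(\sinh\rho\,\sin\min\{\gamma,\pi/2\})$. So $W_T$ is nondecreasing along rays. Also $\log W_T$ is 1-Lipschitz. With (16), these facts give
$$W_T(x)e^{-(\rho-s)_+}\le W_T(y')\le2J\,W_T(y).$$

Let $M_T=\sup W_Te^{2\rho}|\chi u|$, which is finite. On $\Sigma$ we have $W_T=1$, and off $\Sigma$ we have $\alpha_0=0$. Therefore (17) and (15) give
$$M_T\le C+C\|W_Te^{2\rho}h\|_{L^1\cap L^\infty}\le C_R+CM_T\|k\|_{(L^1\cap L^\infty)(\rho>R)},$$
with constants independent of $T$. Fix $R$ large, absorb the last term, and let $T\to\infty$. Over any compact subarc of $I$ we have $\operatorname{dist}(\cdot,\Sigma)\ge\rho-C$. Hence, in a smaller sector,
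$$|u|+|\nabla u|\le Ce^{-3\rho}.$$

Choose a geodesic half-plane far out in this sector. Map it isometrically onto $\{e^{\xi+it}:\xi\in\mathbb R,\ 0<t<\pi/2\}$ in the upper half-plane. The metric is $(d\xi^2+dt^2)/\sin^2t$. The distance to the point $i$ has hyperbolic cosine $\cosh\xi/\sin t$, so $e^{-\rho}\le Cte^{-|\xi|}$. Write
$$\mathcal L=t^2(\partial_t^2+\partial_\xi^2)-2,\qquad [U]=|U|+t|U_t|+t|U_\xi|.$$
The preceding bound and (9) give
$$[u]\le Ct^3e^{-3|\xi|},\qquad|\mathcal Lu|\le\epsilon(t)[u],\qquad \epsilon(t)\to0\ \text{ as }t\to0. \tag{18}$$

**Step 2: a Carleman estimate.** In Steps 2 and 3, norms are in $L^2(d\xi\,dt/t)$. We claim that, with an absolute constant $C_0$,
$$\|t^{-\tau}[U]\|\le C_0\|t^{-\tau}\mathcal LU\|\qquad\big(\tau\ge\tfrac52,\ U\in C_c^\infty(\{t>0\})\big). \tag{19}$$
Put $U=t^\tau Z$, $D=t\partial_t$, $\nu=2\tau-1$ and $\mu=(\tau-2)(\tau+1)\ge\tau^2/4$. Then
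$$t^{-\tau}\mathcal LU=SZ+\nu DZ,\qquad S=D^2+t^2\partial_\xi^2+\mu.$$
Integration by parts gives $(SZ,DZ)=\|tZ_\xi\|^2$. Hence
$$\mathcal N^2:=\|t^{-\tau}\mathcal LU\|^2=\|SZ\|^2+\nu^2\|DZ\|^2+2\nu\|tZ_\xi\|^2.$$
Also
$$\mu\|Z\|^2=(SZ,Z)+\|DZ\|^2+\|tZ_\xi\|^2\le\mathcal N\|Z\|+\mathcal N^2.$$
Thus $\tau\|Z\|+\|DZ\|+\|tZ_\xi\|\le C\mathcal N$, which proves (19).

Cutting off in $\log t$ and $\xi$ extends (19) to smooth $U$ that vanish for $t\ge1$ and for which both sides are finite.

**Step 3: vanishing.** Choose $t_1<\frac12$ with $\epsilon\le1/(4C_0)$ on $(0,t_1]$. Let $U=\chi_1(t)u$, where $\chi_1=1$ for $t\le t_1$ and $\chi_1=0$ for $t\ge2t_1$. Then
$$|\mathcal LU|\le\frac{[U]}{4C_0}+f_0,$$
with $f_0\in L^2$ supported in $\{t_1\le t\le2t_1\}$. By (18), $\|t^{-5/2}[U]\|<\infty$.

Fix $\eta=1/(4+8C_0)$. For $\delta>0$ let $m=(t+\delta)^{-\eta}$. Direct differentiation gives
$$[mU]\ge(1-\eta)m[U],\qquad|\mathcal L(mU)|\le m|\mathcal LU|+2\eta m[U].$$
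Suppose $\|t^{-\tau}[U]\|<\infty$ for some $\tau\ge\frac52$. Applying (19) to $mU$ and absorbing terms gives
$$\|t^{-\tau}m[U]\|\le2C_0\|t^{-\tau}mf_0\|.$$
Letting $\delta\to0$ yields
$$\|t^{-\tau-\eta}[U]\|\le2C_0\,t_1^{-\tau-\eta}\|f_0\|.$$
By induction this holds for arbitrarily large $\tau$. Hence $u=0$ for $t<t_1$.

We now use Aronszajn's theorem [6]. A smooth function on a connected open set that locally satisfies $|\Delta\omega|\le C(|\omega|+|\nabla\omega|)$, and vanishes on a nonempty open subset, vanishes identically. By (8), $\omega\equiv0$.

**Step 4: the velocity.** Suppose $|v|=o(e^{-2\rho})$ in a sector. Along each ray of the sector, $\omega=o(e^{-2\rho})$ by (4), and $H$ is bounded by (7). So $\alpha_0$ vanishes on an arc, and $\omega\equiv0$.

In the disc's Cartesian components, $v_1-iv_2$ is then holomorphic. Its modulus $(1+\cosh\rho)|v|$ tends to $0$ on a boundary arc. Schwarz reflection gives $v\equiv0$. This proves Theorem 1(d). ∎

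The threshold in (d) is exact. The swirl $v=*dG(\rho)$, with $\omega=2G$ and $H=G^2$, solves (7) and has $|v|\asymp e^{-2\rho}$.

## 7. Proof of Theorem 2

Extend a no-slip flow by zero to $K$. It is then a divergence-free element of $H^1(\mathbb H^2)$, and $\Phi=0$. By (2), on the circle $\{\rho=R\}$,
$$*v=*dF+O(e^{-R/2})\,d\theta. \tag{20}$$
For $\tilde F\in\mathcal D$, (6) and (20) give
$$(v,d\tilde F)_{L^2}=\lim_{R\to\infty}\oint\tilde F\,{*v}=(dF,d\tilde F)_{L^2}.$$
So $dF$ is the orthogonal projection of $v$ onto $d\mathcal D$.

**Proof of (a).** Given $F\in\mathcal D$, write $dF=*d\Psi$ with $\Psi\in\mathcal D$. Let $\chi_R$ be a radial cutoff that is $0$ for $\rho\le R$ and $1$ for $\rho\ge2R$, with $|d\chi_R|\le C/R$. Put $A=*d(\chi_R\Psi)$.

By (6), $\|A\|_\infty\to0$ as $R\to\infty$. Fix $R$ so that $\|A\|_\infty\le1$ and $A=0$ near $K$. Interior estimates for harmonic forms give $A\in H^1$.

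Let $\mathcal V$ be the space of smooth divergence-free forms with compact support outside $K$. We seek $v=A+X$, with $X$ in the $H^1$ closure of $\mathcal V$, such that
$$\mathcal B(X;Y):=(v,Y)_{H^1}+(\nabla_vv,Y)_{L^2}=0\qquad(Y\in\mathcal V).$$
For $X\in\mathcal V$, integration by parts gives $(\nabla_vv,X)=-(A,\nabla_vX)$. Its modulus is at most $(\|A\|_2+\|X\|_2)\|\nabla X\|_2$. Therefore
$$\mathcal B(X;X)\ge\tfrac12\|X\|_{H^1}^2-2\|A\|_{H^1}\|X\|_{H^1}.$$

Take increasing finite-dimensional subspaces of $\mathcal V$ with dense union. Brouwer's theorem gives a Galerkin solution in each, with $\|X\|_{H^1}\le4\|A\|_{H^1}$. A subsequence converges weakly in $H^1$ and strongly in $L^4_{\rm loc}$. The limit satisfies the equation for $Y$ in the union. Since $H^1\subset L^4$, it does so for all $Y\in\mathcal V$.

De Rham's theorem supplies the pressure. Standard interior and boundary regularity for two-dimensional $H^1$ weak solutions gives smoothness up to $\partial K$.

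Finally, $v-dF=X+*d((\chi_R-1)\Psi)$ is an $L^2$ limit of compactly supported divergence-free forms. It is therefore orthogonal to $d\mathcal D$. So the leading term of $v$ is the prescribed $dF$.

**Proof of (b).** If $\omega\equiv0$, then $v_1-iv_2$ is holomorphic and vanishes on $\partial K$, so $v\equiv0$. Thus a nonzero flow has $\omega\not\equiv0$. By Theorem 1(d) and unique continuation, $\alpha$ vanishes on no arc.

Let $\hat b$ be the harmonic extension of $b$ to $\mathbb D$. It has finite Dirichlet integral because $b\in C^1$. Put $P_\infty=-2(F+\hat b)$. By (2), $P-P_\infty\to0$.

Multiply (1) by $v$ and integrate over $\{\rho<R\}\setminus K$. Let $R\to\infty$ along a sequence on which $\oint|v||\nabla v|\to0$. Using $H=-2(F+b)+O(e^{-3R/2})$ and (20), we get
$$\|v\|_{H^1}^2=-\lim\oint H\,{*v}=2\lim\oint(F+b)\,{*dF}=-(dP_\infty,dF)_{L^2}. \tag{21}$$
Here $\oint b\,{*dF}\to(d\hat b,dF)$ by Fourier series. Thus the harmonic function $P_\infty$ is nonconstant, and $P$ has no limit.

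Bochner's formula gives
$$\|v\|_{H^1}^2=\|\omega\|_2^2+2\|v\|_2^2\ge\|\omega\|_2^2+2\|dF\|_2^2.$$
With (21), this yields $2(d\hat b,dF)\ge\|\omega\|_2^2>0$. Hence $b$ is nonconstant.

**Proof of (c).** For large $\rho$ put $\tilde\kappa(\rho)=\rho^{-1/2}+\sup_{s\ge\rho-1}\kappa(s)$. Fix $\theta$, and let $\Lambda_\rho$ be either of the functionals
$$F\mapsto\frac{\partial_\rho F(\rho,\theta)}{\tilde\kappa(\rho)},\qquad F\mapsto\frac{F(\rho,\theta)}{\tilde\kappa(\rho)\sqrt\rho}.$$
By Section 2, $\|\Lambda_\rho\|\to\infty$, while $\Lambda_\rho F=o(\|\Lambda_\rho\|)$ for each fixed $F\in\mathcal D$. Hence, for each large integer $j$, the closed set
$$\{F:\Lambda_\rho F\le j\text{ for all }\rho\ge j\}$$
contains no ball. By Baire's theorem, there is one $F$ with $\limsup\Lambda_\rho F=+\infty$ for both families and all $\theta$ in a countable dense set.

Take a flow from (a) with this $F$. By (b), every sector contains one of the chosen rays with $\alpha(\theta)\ne0$. The first two assertions follow from $v=dF+O(e^{-\rho})$ and (3).

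For $x$ far out on such a ray, Stokes' theorem, (3) and $|dF|\to0$ give
$$\sup_{\partial B_x}|v-d\phi|\ge c\Big|\int_{B_x}\omega\Big|\ge c'e^{-2\rho(x)+F(x)/2}.$$
On $\partial B_x$ we have $\kappa\sqrt\rho\le2\tilde\kappa(\rho(x))\sqrt{\rho(x)}$. The third assertion follows. ∎

## 8. Proof of Theorem 3

By Lemma 4, $v$ and its derivatives are in $L^2$ near infinity and tend to $0$. By (1), the same holds for $dP$. Thus
$$\int_R^\infty\!\!\int_{S^2}\big(\sinh^2\!\rho\,|\partial_\rho P|^2+|\nabla_{S^2}P|^2\big)\,d\sigma\,d\rho<\infty.$$
The first term shows that $P(\rho,\cdot)$ converges in $L^2(S^2)$, with error $o(e^{-\rho})$. The second shows that the limit is a constant $c$. Hence $\|P-c\|_{L^2(B_x)}\to0$. Since $|dP|\to0$, we get $P\to c$.

Put $X=\chi v$, $Q=\chi(P-c)$ and $\mathcal E=|X|+|\nabla X|$. Equation (1) and its divergence give
$$|\Delta Q|\le C\mathcal E^2+f_0,\qquad|(\nabla^*\nabla+2)X|\le|dQ|+\mathcal E^2+f_0,$$
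where $f_0\ge0$ is bounded and compactly supported.

For $0<s\le2$ and $\delta\ge0$, the weight $W=e^{-s\rho}+\delta$ is superharmonic on $\mathbb H^3$. We claim that, uniformly in $\delta$,
$$|Q|+\mathcal E^2+f_0\le MW\quad\Longrightarrow\quad\mathcal E\le CMW. \tag{22}$$
Indeed, interior estimates give $|dQ|\le CMW$. Kato's inequality then gives $(2-\Delta)|X|\le CMW$. Since $(2-\Delta)W\ge2W$ and $X\to0$, comparison gives $|X|\le CMW$. Interior estimates give the same bound for $\nabla X$.

Take $s=\frac34$ and $\delta>0$, and let $M_\delta=\sup\mathcal E/W<\infty$. The Green function of $-\Delta$ is $G_0(\ell)=e^{-\ell}/(4\pi\sinh\ell)$. We have $e^{3\ell/4}G_0\in L^2(\mathbb H^3)$ and $W(y)\le e^{3\ell/4}W(x)$, where $\ell=\operatorname{dist}(x,y)$. Since $|Q|\le G_0*(C\mathcal E^2+f_0)$, Cauchy–Schwarz and (22) give
$$M_\delta\le C_R+CM_\delta\|\mathcal E\|_{(L^2\cap L^\infty)(\rho>R)}.$$
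Fix $R$ large, absorb the last term, and let $\delta\to0$. This gives $\mathcal E\le Ce^{-3\rho/4}$.

Now $|\Delta Q|\le Ce^{-3\rho/2}$. The barrier $e^{-3\rho/2}$ and (22) give $|Q|+\mathcal E\le Ce^{-3\rho/2}$. It follows that $|\Delta Q|\le Ce^{-3\rho}$. For large $\rho$,
$$-\Delta(e^{-2\rho}-e^{-3\rho})\ge2e^{-3\rho}.$$
Comparison gives $|Q|\le Ce^{-2\rho}$, and (22) gives $\mathcal E\le Ce^{-2\rho}$.

The D-solution $v=d\coth\rho$, $P=-4\coth\rho-\frac12|v|^2$ has $|v|=\sinh^{-2}\rho$. So the rate is attained. ∎

## References

1. C. H. Chan, C.-K. Chen, M. Czubak, *Asymptotic behavior of the steady Navier–Stokes equation on the hyperbolic plane*, Dyn. Partial Differ. Equ. 14 (2017), 239–270; arXiv:1705.08880.
2. C. H. Chan, M. Czubak, *Liouville theorems for the stationary Navier–Stokes equation on a hyperbolic space*, J. Math. Anal. Appl. 460 (2018), 216–231.
3. C. H. Chan, M. Czubak, *Antithesis of the Stokes paradox on the hyperbolic plane*, J. Geom. Anal. 31 (2021), 5033–5072.
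4. D. Gilbarg, H. F. Weinberger, *Asymptotic properties of steady plane solutions of the Navier–Stokes equations with bounded Dirichlet integral*, Ann. Scuola Norm. Sup. Pisa (4) 5 (1978), 381–404.
5. R. Mazzeo, *Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds*, Amer. J. Math. 113 (1991), 25–45.
6. N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.
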